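\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[unicode]{hyperref}
\hypersetup{colorlinks, linkcolor=blue}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\SL}{\mathsf{SL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Ts}{\mathsf{T}}
\newcommand{\xs}{\mathsf{x}}
\newcommand{\ys}{\mathsf{y}}
\newcommand{\es}{\mathsf{e}}
\newcommand{\ts}{\mathsf{t}}
\newcommand{\as}{\mathsf{a}}
\newcommand{\pb}{\mathbf{p}}
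\newcommand{\qb}{\mathbf{q}}
\newcommand{\Uh}{\widehat{U}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[A coarsely non-Morse relatively Anosov group]{A relatively Anosov group that is not quasi-isometric to a relatively Morse group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a relatively Anosov group that is not quasi-isometric to any relatively Morse subgroup of any semisimple Lie group. In particular, the two notions define different classes of abstract groups.
\end{abstract}

\maketitle

\section{Introduction}

Anosov groups \cite{Lab,GW} are the higher rank counterparts of convex cocompact groups. They can be recognized from their dynamics on a flag manifold, or from the geometry of their orbits in the symmetric space \cite{KLP}. Kapovich--Leeb \cite{KL} adapted both descriptions to groups with cusps.
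\begin{itemize}
\item A finitely generated, $\mathsf P_1$-divergent subgroup $\Gamma<\SL(d,\Cb)$ is \emph{relatively $\mathsf P_1$-Anosov} if its limit set $\Lambda(\Gamma)\subset\Fc_{1,d-1}$ is transverse and $\Gamma$ acts on it as a geometrically finite convergence group. See also Zhu--Zimmer \cite{ZZ1}.
\item Let $\theta$ be a nonempty set of simple roots of a connected semisimple real algebraic group $\mathsf G$. A subgroup of $\mathsf G$ is \emph{relatively $\theta$-Morse} if it has a relatively hyperbolic structure with a Gromov model that admits an equivariant $\theta$-Morse quasi-isometric embedding into the symmetric space of $\mathsf G$. We call it \emph{relatively Morse} if this holds for some $\theta$.
\end{itemize}

Kapovich--Leeb showed that relatively Morse groups are relatively Anosov, and asked whether their various definitions really differ. Wang \cite{Wan} recently found a relatively $\mathsf P_1$-Anosov subgroup of $\SL(5,\Cb)$ that is not relatively $\mathsf P_1$-Morse. In that example the failure is caused by the embedding. The group is $\Zb^2*\Zb$, which is also a geometrically finite Kleinian group, and hence relatively Morse.

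This leaves the question of whether the two definitions describe the same groups. Can every relatively Anosov group be made relatively Morse by changing the representation, the Lie group or the peripheral structure, or by passing to a subgroup of finite index? We show that it cannot, even up to quasi-isometry.

\begin{theorem}\label{thm: main}
For some $d$ there is a torsion-free, finitely presented, relatively $\mathsf P_1$-Anosov subgroup $\Gamma<\SL(d,\Cb)$ with the following property. No finitely generated group quasi-isometric to $\Gamma$ embeds in a relatively Morse subgroup of any connected semisimple real algebraic group.
\end{theorem}

The proof has the following ingredients.

\subsection*{Cartan metrics}
Write $\sigma_1\geqslant\dots\geqslant\sigma_d$ for singular values. The \emph{Cartan metric} of a representation $\rho:H\to\GL(d,\Cb)$ is the left-invariant pseudo-metric
\[d_\rho(g,h)=\log\frac{\sigma_1}{\sigma_d}\bigl(\rho(g^{-1}h)\bigr)~.\]
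It is \emph{proper} if its balls are finite, and \emph{hyperbolic} if it satisfies Gromov's four point condition.

\begin{lemma}[Reyes--Wang]\label{lem: RW}
A relatively Morse group has a linear representation whose Cartan metric is proper and hyperbolic.
\end{lemma}

Indeed, we may assume that $\theta$ is invariant under the opposition involution. Let $\mu$ be the Cartan projection of $\mathsf G$. By \cite[Theorem~D]{RW}, if $\varphi\in\mathfrak a_\theta^*$ is symmetric and $\varphi\circ\mu$ is proper on a relatively $\theta$-Morse group, then $\varphi(\mu(g^{-1}h))$ is hyperbolic on it. Take an irreducible representation of $\mathsf G$ whose highest restricted weight $\omega$ is a positive multiple of the sum of the fundamental weights of $\theta$. Its Cartan metric is given by $\varphi=2\omega$, and is proper by $\theta$-divergence.

\subsection*{A cycle of superrigid lattices}
Let $G=\Sp(2,1)$ and let $N<G$ be the quaternionic Heisenberg group. We use nilpotent Lie groups $U_0,\dots,U_n$ with embeddings $j_a:N\to U_i$. For $i\geqslant1$ we take $U_i=N\times N$, where $j_0$ is the diagonal and $j_1,j_2$ are the factors. The group $U_0$ has two embeddings $j_0,j_1$, and a nontrivial central element of $j_0(N)$ is a commutator $[u,[u,b]]$ with $u\in j_1(N)$.

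Let $L_0,\dots,L_n$ be copies of a non-uniform congruence lattice of level $\ell$ in $G$, with indices taken modulo $n+1$. We glue a cusp of $L_{i-1}$ to a lattice $P_i<U_i$ along $j_0$, and we glue cusps of $L_i$ to $P_i$ along the other embeddings. Let $\Gamma_{n,\ell}$ be the fundamental group of this graph of groups. Precise definitions are in Section~\ref{sec: groups}.

By superrigidity, a linear representation of $\Gamma_{n,\ell}$ assigns to each $L_i$ a number $k_i$, which measures how fast its cusps grow. If the Cartan metric is proper and hyperbolic, then the groups $P_i$ are almost ultrametric. This property was observed by Reyes and Wang, and is the obstruction used in \cite{Wan}. Here it forces the impossible inequalities $k_0\leqslant k_1\leqslant\dots\leqslant k_n<k_0$.

Superrigid lattices were previously amalgamated to obstruct linearity \cite{CST,TT} and discreteness in rank one \cite{DoT}. The difficulty here is that the amalgam must remain relatively Anosov.

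\subsection*{Matching the cusps}
Call a unipotent representation $\rho$ of a nilpotent Lie group \emph{cuspidal} if $\rho(u)$ converges projectively to a matrix of rank one as $u\to\infty$. Superrigidity requires that the representations of the cusps extend to $G$ along every $j_a$, and that these extensions agree around the cycle. We achieve this when the cycle is long.

\begin{theorem}\label{thm: matching}
For all large $n$ there are an integer $d$, representations $Y_i:G\to\SL(d,\Cb)$ and cuspidal representations $\rho_i:U_i\times\Rb\to\SL(d,\Cb)$, for $0\leqslant i\leqslant n$, such that
\[\rho_i\circ j_0\cong Y_{i-1}|_N\quad\text{and}\quad\rho_i\circ j_a\cong Y_i|_N\ \text{ for }a\neq0~.\]
\end{theorem}

As in the examples of Cooper \cite{Coo} and Wang \cite{Wan}, the building blocks are actions by translation on spaces of polynomials.

\subsection*{A combination theorem}
The extra factor $\Rb$ gives room to move the lattices apart.

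\begin{theorem}\label{thm: combination}
Let $n$ and $d$ be as in Theorem~\ref{thm: matching}. For all large $\ell$, the group $\Gamma_{n,\ell}$ embeds in $\SL(d,\Cb)$ as a relatively $\mathsf P_1$-Anosov subgroup.
\end{theorem}

Related combination theorems are known for hyperbolic manifolds \cite{BC}, convergence groups \cite{Dah,TW} and Anosov groups \cite{DK,DeT}. We give a direct ping-pong proof.

\subsection*{The obstruction}
Using the rigidity theorem of Schwartz \cite{Sch}, we show that the inequalities above survive under quasi-isometries.

\begin{theorem}\label{thm: obstruction}
Let $n$ and $\ell$ be as in Theorem~\ref{thm: combination}. No finitely generated group quasi-isometric to $\Gamma_{n,\ell}$ has a linear representation whose Cartan metric is proper and hyperbolic.
\end{theorem}

The group $\Gamma_{n,\ell}$ is torsion-free and finitely presented. Properness and hyperbolicity of a Cartan metric pass to subgroups. Theorem~\ref{thm: main} therefore follows from Lemma~\ref{lem: RW} and Theorems~\ref{thm: matching}, \ref{thm: combination} and~\ref{thm: obstruction}, which we prove in the rest of the paper.

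\section{Constructing the groups}\label{sec: groups}

Let $\Hb$ be the quaternions and $\Hb_\Zb=\Zb[\mathbf i,\mathbf j,\mathbf k]$. Set
\[J=\begin{bmatrix}&&1\\&-1&\\1&&\end{bmatrix},\qquad
\as_t=\begin{bmatrix}e^t&&\\&1&\\&&e^{-t}\end{bmatrix},\qquad
u=\begin{bmatrix}1&\bar x&q\\&1&x\\&&1\end{bmatrix}.\]
Then $G=\{g\in\GL(3,\Hb):g^*Jg=J\}$. The group $N$ consists of the matrices $u$ with $q=\frac12\abs x^2+z$, where $x\in\Hb$ and $z\in\operatorname{Im}\Hb$. We regard $x$ and $q$ as functions on $N$, so that
\begin{equation}\label{eq: N}
x(uu')=x(u)+x(u')~,\qquad q(uu')=q(u)+\overline{x(u)}\,x(u')+q(u')~.
\end{equation}
Put $\br u=1+\abs{q(u)}$. Then $\br u\asymp\norm u$, where $\lesssim$ and $\asymp$ denote comparison up to multiplicative constants. Let $\chi=\operatorname{Re}x:N\to\Rb$, and let $c_\kappa\in N$ be the central element with $x=0$ and $q=\kappa\mathbf i$.

Let $K<G$ be the subgroup of unitary matrices and $M$ the centralizer of $\{\as_t\}$ in $K$. We write $\partial\cong S^7$ for the boundary of quaternionic hyperbolic space, and $\infty\in\partial$ for the point fixed by $N$.

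For $1\leqslant i\leqslant n$ let $U_i=N\times N$, with
\[j_0(u)=(u,u)~,\qquad j_1(u)=(u,1)~,\qquad j_2(u)=(1,u)~.\]
Let $U_0=(\Rb^2\times N)\rtimes N$, where $u\in N$ acts by
\begin{equation}\label{eq: action}
(\zeta,\eta,v)\mapsto\bigl(\zeta,\ \eta+\chi(u)\zeta,\ v\,c_{2\chi(u)\eta+\chi(u)^2\zeta}\bigr)~.
\end{equation}
This is an action by unipotent automorphisms, so $U_0$ is nilpotent. We write its elements as $(\zeta,\eta,v,u)$ and set $j_0(v)=(0,0,v,1)$ and $j_1(u)=(0,0,1,u)$. For $b_\zeta=(\zeta,0,1,1)$, formula \eqref{eq: action} gives
\begin{equation}\label{eq: commutator}
[j_1(u),[j_1(u),b_\zeta]]=j_0\bigl(c_{2\chi(u)^2\zeta}\bigr)~.
\end{equation}
We put $\Uh_i=U_i\times\Rb$ and denote the last coordinate by $r$.

Fix $\ell\geqslant3$. Let $L$ be the principal congruence subgroup of level $\ell$ in $G\cap\GL(3,\Hb_\Zb)$. It is a torsion-free non-uniform lattice. The group $\Delta=L\cap N$ is cocompact in $N$. It is the stabilizer of $\infty$ in $L$, since $1$ is the only unit of $\Hb_\Zb$ congruent to $1$ modulo $\ell$. Put
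\[P_0=\bigl((\ell\Zb)^2\times\Delta\bigr)\rtimes\Delta~,\qquad P_i=\Delta\times\Delta\quad(1\leqslant i\leqslant n)~,\]
and let $g_0=1$, $g_1=J$ and $g_2=Jc_1J$.

Our graph of groups has \emph{lattice vertices} $L_0,\dots,L_n$, which are copies of $L$, and \emph{cusp vertices} $P_0,\dots,P_n$. For each embedding $j_a:N\to U_i$ it has an edge $(i,a)$, said to be of \emph{type} $a$. This edge joins $P_i$ to $L_{i-1}$ if $a=0$, and to $L_i$ otherwise. Its group is $\Delta$, embedded in $P_i$ by $j_a$ and in the lattice by $u\mapsto g_aug_a^{-1}$. The edges at any vertex have distinct types. The fundamental group, based at $P_0$, is $\Gamma_{n,\ell}$. It is torsion-free and finitely presented because its vertex and edge groups are.

\begin{lemma}\label{lem: bruhat}
Let $\lambda\in L$. If $a\neq a'$ or $\lambda\notin g_a\Delta g_a^{-1}$, then $g_a^{-1}\lambda g_{a'}\in NJM\as_tN$ for some $t\geqslant0$.
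\end{lemma}

\begin{proof}
If $a\neq a'$, the $(3,1)$-entry of $g_a^{-1}\lambda g_{a'}$ is congruent modulo $\ell$ to that of $g_a^{-1}g_{a'}$, which is a unit. If $a=a'$, the matrix lies in $L\setminus\Delta$ and so does not fix $\infty$. In both cases the entry is a nonzero element of $\Hb_\Zb$. The Bruhat decomposition gives the claim, with $e^t$ the modulus of this entry.
\end{proof}

Let $r_a\in\Uh_i$ be the element $(a+1)\ell$ of the central factor $\Rb$.

\begin{lemma}\label{lem: far}
Given a compact subset of $\Uh_i$, for all large $\ell$ it misses the sets
\[P_i\setminus\{1\}~,\qquad P_i\,j_a(N)\,r_a~,\qquad r_a^{-1}j_a(N)\,h\,j_{a'}(N)\,r_{a'}~,\]
where $h\in P_i$, and $a\neq a'$ or $h\notin j_a(\Delta)$.
\end{lemma}

\begin{proof}
A nontrivial element of $\Delta$ has $\abs q\geqslant\ell$, and it is either central or has $\abs x\geqslant\ell$. Hence all its conjugates in $N$ have $\abs q\geqslant\ell$. This handles the first set. The coordinate $r$ handles the second set, and the third when $a\neq a'$.

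Let $a=a'$. If $i\geqslant1$ and $a\neq0$, one coordinate is constant on the double coset and lies in $\Delta\setminus\{1\}$. If $i\geqslant1$ and $a=0$, then for $(u_1,u_2)$ in the double coset, $u_1u_2^{-1}$ is conjugate to an element of $\Delta\setminus\{1\}$. If $i=0$ and $a=0$, the coordinates $(\zeta,\eta,u)$ are constant on the double coset and not all trivial. If $i=0$ and $a=1$, then by \eqref{eq: action} the first nontrivial coordinate of $h$ among $\zeta,\eta,v$ is constant on the double coset.
\end{proof}

\section{Constructing the representations of the cusps}\label{sec: cusps}

A \emph{module} is a finite-dimensional complex representation $Y$ of $G$. Its \emph{weights} are the integers $k$ such that $\as_t$ acts on some nonzero vector by $e^{kt}$, and $\deg Y$ is the largest weight. By the Cartan decomposition,
\begin{equation}\label{eq: growth}
\norm{Y(g)^{\pm1}}\asymp\norm g^{\deg Y}\qquad(g\in G)~.
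\end{equation}
We write $kY$ for the sum of $k$ copies of $Y$. We write $Y\preceq Y'$ if every nontrivial irreducible module occurs in $Y'$ at least as often as in $Y$, and $Y\approx Y'$ if also $Y'\preceq Y$.

Let $\Hb$ act on $S=\Cb^2$ in the standard way, so that $h\in\Hb$ acts as $\abs h$ times an element of $\mathsf{SU}(2)$. Then $X=S^3$ is the standard module of the complexification $\Sp(6,\Cb)$ of $G$, with weights $1,1,0,0,-1,-1$. The irreducible module $V_\lambda$ of highest weight $\lambda_1\geqslant\lambda_2\geqslant\lambda_3\geqslant0$ has degree $\lambda_1+\lambda_2$. Its top weight space is an irreducible representation of $\GL(2,\Cb)\times\SL(2,\Cb)$, and is a line exactly when $\lambda=(m,m,0)$. Moreover
\begin{equation}\label{eq: fundamental}
V_\lambda\subset X^{\otimes(\lambda_1-\lambda_2)}\otimes(\wedge^2X)^{\otimes(\lambda_2-\lambda_3)}\otimes(\wedge^3X)^{\otimes\lambda_3}~.
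\end{equation}
The factors $X$, $\wedge^2X$, $\wedge^3X$ have degrees $1,2,2$, so both sides have the same degree.

We need a polynomial model of $W_m=V_{(m,m,0)}$. Grade the polynomials on $N$ by giving $x$ degree $1$ and $z$ degree $2$, and let $N$ act on them by right translation. Let $\epsilon$ be the coordinate of the top weight line of $(\wedge^2X)^{\otimes m}$, and send a vector $w$ to the polynomial $u\mapsto\epsilon(uw)$. This map is $N$-equivariant and kills all irreducible summands other than $W_m$. It is injective on $W_m$, since the $N$-fixed vectors of $W_m$ form the top weight line.

Thus $W_m$ is identified with the span of the $m$-fold products of $2\times2$ minors of the complex $2\times6$ matrix $[\,1\ \ \bar x\ \ q\,]$. Vectors of weight $2m-k$ become homogeneous polynomials of degree $k$. Consequently:
\begin{itemize}
\item $W_1$ contains $1$, $\chi$ and the entries of $\bar x$ and $q$, and $W_kW_m\subset W_{k+m}$;
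\item $W_m=\Cb\abs q^{2m}\oplus W_m'$, where $W_m'$ is the part of degree less than $4m$;
\item elements of $W_m$ are $O(\br u^{2m})$, and elements of $W_m'$ are $O(\br u^{2m-1/2})$.
\end{itemize}

A \emph{marked representation} of $\Uh_i$ is a unipotent representation $\rho$, together with modules $\rho^-$ and $\rho^+$, such that
\[\rho\circ j_0\cong\rho^-|_N\quad\text{and}\quad\rho\circ j_a\cong\rho^+|_N\ \text{ for }a\neq0~.\]
Sums, tensor products and exterior powers of marked representations are marked. Tensor products of cuspidal representations are cuspidal.

If $\rho$ is cuspidal, then $\norm{\rho(u)}\to\infty$ as $u\to\infty$. We call a marked representation $\tau$ \emph{$\rho$-small} if $\norm{\tau(u)}=o(\norm{\rho(u)})$. In that case $\rho\oplus\tau$ is cuspidal and has the same small representations as $\rho$. Also $\deg\tau^\pm<\deg\rho^\pm$, by \eqref{eq: growth}.

\begin{lemma}\label{lem: proximal}
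Let $Y$ be a module such that $Y(u)$ converges projectively to a matrix $E$ of rank one as $u\to\infty$ in $N$. Then the image of $E$ is the top weight space, and its kernel is the sum of the weight spaces other than the lowest. In particular $Y=W_m\oplus Y'$ with $\deg Y'<\deg Y=2m$.
\end{lemma}

\begin{proof}
The groups $\{c_\kappa\}$ and $\{Jc_\kappa J\}$ generate a copy of $\SL(2,\Rb)$ whose diagonal subgroup contains $\{\as_t\}$. Write $Y(c_\kappa)=\exp(\kappa\nu)$. Then $Y(c_\kappa)$ converges projectively to $\nu^{\deg Y}$. This matrix maps the lowest weight space isomorphically onto the top one, and kills the other weight spaces.
\end{proof}

Our cuspidal representations come from the following criterion.

\begin{lemma}\label{lem: criterion}
Let $f:\Uh_i\to\Hb$ be a proper polynomial map. Let $V_0$ be a finite-dimensional space of polynomial maps $\Uh_i\to S$ that contains the constants and is invariant under right translations. Assume that for all $h\in\Uh_i$, $s\in S$ and $\phi\in V_0$,
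\begin{enumerate}
\item the map $u\mapsto f(uh)s-f(u)s$ lies in $V_0$;
\item $\phi(u)$ and $f(hu)-f(u)$ are $o(\abs{f(u)})$ as $u\to\infty$.
\end{enumerate}
Let $R$ be the representation by right translations on $V=fS\oplus V_0$. Then $\wedge^2R$ is cuspidal and $\norm{\wedge^2R}\asymp(1+\abs f)^2$.
\end{lemma}

\begin{proof}
The representation $R$ is polynomial, hence unipotent. For fixed $h$ we have
\[\bigl(R(u)(fs+\phi)\bigr)(h)=f(hu)s+\phi(hu)=f(u)s+o(\abs{f(u)})~.\]
Evaluation at finitely many points $h$ defines a norm on $V$. So $R(u)=\iota f(u)\pi+o(\abs{f(u)})$, where $\iota:S\to V$ is the inclusion of the constants and $\pi(fs+\phi)=s$. Since $\det f(u)=\abs{f(u)}^2$, the matrices $\wedge^2R(u)/\abs{f(u)}^2$ converge to $\wedge^2(\iota\pi)$, which has rank one.
\end{proof}

We first treat $N\times N$. Here the diagonal can grow almost twice as fast as the factors.

\begin{lemma}\label{lem: product}
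Let $D\geqslant12$ be divisible by $4$. There is a cuspidal marked representation $\rho$ of $N\times N\times\Rb$ with $\deg\rho^+=D$ and $\deg\rho^-=2D-8$, such that for every module $Y$:
\begin{enumerate}
\item if $\deg Y<D$, there is a $\rho$-small $\tau$ with $\tau^+\approx Y$ and $\tau^-\approx2Y$;
\item if $\deg Y<2D-8$, there is a $\rho$-small $\tau$ with $Y\preceq\tau^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m\geqslant1$ put
\[f=\abs{q(u_1)}^{2m}+r^2+q(u_2)~,\qquad V_0=(W_m'\otimes S)\oplus rS\oplus\overline{x(u_2)}S~,\]
where $W_m'$ consists of functions of $u_1$. Since $\operatorname{Re}q\geqslant0$, we have $1+\abs f\asymp\br{u_1}^{2m}+r^2+\br{u_2}$. The hypotheses of Lemma~\ref{lem: criterion} follow from \eqref{eq: N} and the properties of $W_m$. Call the resulting representation $R_m$.

Under $j_1$, the subspace $fS\oplus(W_m'\otimes S)$ is a copy of $2W_m$, and the other summands are fixed. Under $j_2$, the subspace $fS\oplus\overline{x(u_2)}S\oplus S$ is a copy of $X$, and it has a pointwise fixed complement.

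We claim that $R_m\circ j_0$ is the sum of $2W_m|_N$ and a trivial representation. Write $\phi\in V$ as
\[\phi=fs+\psi(u_1)+rs'+\overline{x(u_2)}s''~,\]
and let $\beta$ be the homogeneous part of $\psi$ of degree $4m-1$. Right translation by $j_0(u')$, with $x'=x(u')$, fixes $s$ and $s'$. It adds $x's$ to $s''$ and adds $\delta_{x'}s$ to $\beta$, where
\[\delta_{x'}=2m\abs q^{2m-2}\operatorname{Re}(\bar q\,\bar x\,x')~.\]
The real polynomials $\delta_1,\delta_{\mathbf i},\delta_{\mathbf j},\delta_{\mathbf k}$ are linearly independent. So there is a linear map $\alpha:W_m\otimes S\to S$ with $\alpha(\delta_{x'}s)=x's$ for all $x'$ and $s$. The map
\[V\to(W_m\otimes S)\oplus S\oplus S~,\qquad\phi\mapsto\bigl(\phi\circ j_0,\ s',\ s''-\alpha(\beta)\bigr)\]
is then $N$-equivariant, with trivial action on the last two summands. If $\phi\circ j_0=0$, then $s=0$ and $\psi=-\bar xs''$, so $\beta=0$. Hence the map is injective. The two sides have the same dimension, which proves the claim.

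Write $D=4m+8$ and let $\Pi=\wedge^2R_m\otimes\wedge^2R_1$. Along $j_0,j_1,j_2$ it is the restriction of modules of degrees $D-4$, $D-4$ and $4$. Let $\Pi'$ be obtained from $\Pi$ by exchanging $u_1$ and $u_2$. Then $\rho=\Pi\otimes\Pi'$ is cuspidal and marked, with the required degrees. Moreover
\[\norm\Pi\gtrsim\br{u_1}^{D-4}~,\qquad\norm{\Pi'}\gtrsim\br{u_2}^{D-4}~,\qquad\norm\rho\gtrsim\br{u_1}^D+\br{u_2}^D~.\]
For (1), take $\tau=Y(u_1)\oplus Y(u_2)$.

For (2) we may assume that $Y$ is irreducible. As $D-4$ is even, we can split the factors in \eqref{eq: fundamental} into two groups to get $Y\subset Y'\otimes Y''$ with $\deg Y'\leqslant D-4$ and $\deg Y''<D-4$. Take
\[\tau=\bigl(Y'(u_1)\otimes Y''(u_2)\bigr)\oplus\bigl(Y''(u_1)\otimes Y'(u_2)\bigr)~.\]
It is $\rho$-small because $\norm\Pi$ and $\norm{\Pi'}$ both tend to infinity.
\end{proof}

\begin{lemma}\label{lem: link}
There is a marked representation $\Theta$ of $\Uh_0$ such that $\Theta^-$ contains every irreducible module of degree less than $12$, and the following holds. For every large $D$ divisible by $4$, there is a cuspidal marked representation $\rho$ of $\Uh_0$ with $\deg\rho^+=D$ and $\deg\rho^-=12$, such that:
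\begin{enumerate}
\item if $\deg Y<D$, there is a $\rho$-small $\tau$ with $\tau^+=Y$ and $\tau^-$ trivial;
\item $\Theta$ is $\rho$-small.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\geqslant1$ and $m>2k$ put
\begin{align*}
f&=\abs{q(u)}^{2m}+\zeta^{4k}+\eta^{2k}+r^{2k}+q(v)~,\\
V_0&=\Bigl(W_m'\oplus\bigoplus_{0<p<2k}\eta^pW_{2k-p}\oplus\bigoplus_{0<p<4k}\Cb\zeta^p\oplus\bigoplus_{0<p<2k}\Cb r^p\Bigr)\otimes S\ \oplus\ \overline{x(v)}S~,
\end{align*}
where the spaces $W$ consist of functions of $u$. Then $1+\abs f$ is comparable to
\[\Phi_{m,k}=\br u^{2m}+\zeta^{4k}+\eta^{2k}+r^{2k}+\br v~.\]

A right translation adds constants to $\zeta$, $r$ and $x(v)$, and adds an element of $W_1$ to $\eta$. It adds to $q(v)$ a term $\overline{x(v)}x'$, with $x'$ constant, and a matrix with entries in $W_2$. Since $W_{2k}\subset W_m'$, the space $V_0$ is invariant and Lemma~\ref{lem: criterion}(1) holds.

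Elements of $\eta^pW_{2k-p}$ are $O(\Phi_{m,k}^{p/2k+(2k-p)/m})$, and the exponent is less than $1$. The other summands of $V_0$ are also $o(\Phi_{m,k})$. A fixed left translation changes $\eta$ by $O(1+\abs\zeta)=O(\Phi_{m,k}^{1/4k})$, and changes $q(v)$ by $O(1+\abs{x(v)}+\abs\eta+\abs\zeta)$. So Lemma~\ref{lem: criterion}(2) holds. Call the resulting representation $R_{m,k}$.

Right translation by $j_0(N)$ changes only $v$, and right translation by $j_1(N)$ changes only $u$. So $R_{m,k}$ is marked, with
\[R_{m,k}^-\approx X~,\qquad R_{m,k}^+\approx2W_m\oplus\bigoplus_{0<p<2k}2W_p~.\]
Thus $(\wedge^2R_{m,k})^-$ has degree $2$ and $(\wedge^2R_{m,k})^+$ has degree $4m$.

With $R=R_{3,1}$, let $\Theta$ be the sum of the representations
\[R^{\otimes p_1}\otimes(\wedge^2R)^{\otimes p_2}\otimes(\wedge^3R)^{\otimes p_3}~,\qquad p_1+2p_2+2p_3\leqslant11~.\]
Then $\deg\Theta^-=11$, and $\Theta^-$ contains the required modules by \eqref{eq: fundamental}. Since $(\zeta,\eta,v,u)=j_0(v)(\zeta,\eta,1,u)$ and $\Theta$ is polynomial, there is an integer $k\geqslant1$ with
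\[\norm\Theta\lesssim\br v^{11}\bigl(\br u+\abs\zeta+\abs\eta+\abs r\bigr)^k\lesssim\Phi_{2k+1,k}^{11+1/2}~.\]
Write $D=4(m_1+\dots+m_6)$ with all $m_p>2k$, and let $\rho=\bigotimes_{p=1}^6\wedge^2R_{m_p,k}$. Then $\norm\rho\gtrsim\Phi_{2k+1,k}^{12}$, which gives (2). Also $\norm\rho\gtrsim\br u^D$, so $\tau=Y(u)$ gives (1).
\end{proof}

These representations can be chosen so that the degrees match around the cycle. It remains to match the summands of lower degree. The point is that Lemma~\ref{lem: product}(1) halves multiplicities, so a long cycle produces a surplus.

\begin{proof}[Proof of Theorem~\ref{thm: matching}]
Put $D_i=2^{n-i+2}+8$ for $0\leqslant i\leqslant n$, so that $D_n=12$ and $D_{i-1}=2D_i-8$. Let $\rho_0$ be given by Lemma~\ref{lem: link} with $D=D_0$. For $i\geqslant1$ let $\rho_i$ be given by Lemma~\ref{lem: product} with $D=D_i$. With indices modulo $n+1$, both $\rho_i^+$ and $\rho_{i+1}^-$ have degree $D_i$. By Lemma~\ref{lem: proximal}, each is the sum of $W_{D_i/2}$ and a module of lower degree. This remains true whenever we add small representations.

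\emph{Step 1. For large $n$ there are $\rho_i$-small representations $\tau_i$ with}
\begin{equation}\label{eq: surplus}
\tau_{i-1}^+\preceq\tau_i^-\quad(1\leqslant i\leqslant n)~,\qquad\tau_n^+\oplus\Theta^-\preceq\tau_0^-~.
\end{equation}
Fix $s\geqslant0$ with $\deg\Theta^+<2^{s+2}+8$, and put $p=n-s$. Let $\tau_0=2^p\Theta$. For $1\leqslant i\leqslant p$, Lemma~\ref{lem: product}(1) gives $\tau_i$ with $\tau_i^+\approx2^{p-i}\Theta^+$ and $\tau_i^-\approx2^{p-i+1}\Theta^+$. In particular $\tau_p^+\approx\Theta^+$.

For $i=p+1,\dots,n$ in turn, Lemma~\ref{lem: product}(2) gives $\tau_i$ with $\tau_{i-1}^+\preceq\tau_i^-$. The numbers $D_p,\dots,D_n$ depend only on $s$, so these last $s$ choices can be made independently of $n$. Thus, up to trivial summands, $\tau_n^+$ is a fixed module of degree less than $12$. Hence $\tau_n^+\oplus\Theta^-\preceq2^p\Theta^-$ for large $n$.

\emph{Step 2. We arrange that $\rho_i^+\preceq\rho_{i+1}^-$ for all $i$.} For $i=1,\dots,n$ in turn, use Lemma~\ref{lem: product}(2) to add a small representation to $\rho_i$ so that $\rho_{i-1}^+\preceq\rho_i^-$. Afterwards $\rho_n^+\preceq\rho_0^-\oplus k\Theta^-$ for some $k$. Now replace every $\rho_i$ by $\rho_i\oplus k\tau_i$ and apply \eqref{eq: surplus}.

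\emph{Step 3. We arrange that $\rho_i^+\approx\rho_{i+1}^-$ for all $i$.} For $i=n,n-1,\dots,0$ in turn, write $\rho_{i+1}^-\approx\rho_i^+\oplus Y$ with $\deg Y<D_i$. Add to $\rho_i$ a small $\tau$ with $\tau^+\approx Y$, using part (1) of Lemma~\ref{lem: product} or Lemma~\ref{lem: link}. For $i\geqslant1$ this enlarges $\rho_i^-$, which is treated at the next stage. For $i=0$ it adds only trivial summands to $\rho_0^-$.

Finally, add trivial representations so that all the $\rho_i$ have the same dimension $d$. Then $\rho_i^+\cong\rho_{i+1}^-$, and we set $Y_i=\rho_i^+$.
\end{proof}

\section{The groups are relatively Anosov}\label{sec: pingpong}

Fix the data of Theorem~\ref{thm: matching}, and a Riemannian metric on $\Fc=\Fc_{1,d-1}$. Each $\rho_i$ is proper, hence injective, and we identify $\Uh_i$ with its image. The limit $E$ of $\rho_i$ is nilpotent of rank one. After conjugating each $\rho_i$, we may assume that $E$ does not depend on $i$.

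The flag $F_*=(\operatorname{im}E,\ker E)$ is fixed by $\Uh_i$. As $u\to\infty$ in $\Uh_i$, both $u$ and $u^{-1}$ converge projectively to $E$. So the maps $u$ converge to the constant $F_*$, locally uniformly on the set of flags transverse to $F_*$. They are holomorphic, so their Lipschitz constants on compact subsets of this set tend to $0$.

Let $e=(i,a)$ be an edge, and let $Y_e$ be the module of its lattice vertex. By Lemma~\ref{lem: proximal}, $Y_e(\as_t)$ has an attracting flag $F_e^+$ and a repelling flag $F_e^-=Y_e(J)F_e^+$ for $t>0$. The map $\xi_e:\partial\to\Fc$ given by $g\infty\mapsto Y_e(g)F_e^+$ depends only on the lattice vertex. It sends distinct points to transverse flags. Choose $A_e\in\SL(d,\Cb)$ with
\[j_a(u)=A_eY_e(u)A_e^{-1}\qquad(u\in N)~.\]
Then $A_eF_e^+=F_*$, again by Lemma~\ref{lem: proximal}.

Let $\Wc$ be the set of matrices $A_eY_e(Jm\as_t)A_{e'}^{-1}$, where $m\in M$, $t\geqslant0$, and $e,e'$ have the same lattice vertex. Such a matrix sends $F_*$ to $A_eF_e^-$, which is transverse to $F_*$. Since $Y_e(\as_t)$ contracts a neighborhood of $F_e^+$, the elements of $\Wc$ are $C$-Lipschitz on a fixed neighborhood of $F_*$, for some $C$. So there are a closed ball $\Ac$ about $F_*$, and a compact neighborhood $\Bc$ of the finitely many flags $A_eF_e^-$, such that:
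\begin{itemize}
\item every flag in $\Ac$ is transverse to every flag in $\Bc$;
\item every $w\in\Wc$ maps $\Ac$ into $\Bc$ and is $C$-Lipschitz on $\Ac$.
\end{itemize}
Call $u\in\Uh_i$ \emph{deep} if $u$ and $u^{-1}$ map $\Bc$ into $\Ac$ and are $\frac1{2C}$-Lipschitz on $\Bc$. All elements outside a compact set are deep. Nothing so far depends on $\ell$. We now take $\ell$ so large that all elements of the sets in Lemma~\ref{lem: far} are deep, and write $\Gamma=\Gamma_{n,\ell}$.

We use the language of paths in graphs of groups \cite{Ser}. Orient each edge $e$ from its cusp vertex to its lattice vertex. A path is a word such as $h_0e_1\lambda_1\bar e_1'h_1e_2\cdots$, where the $h_k$ lie in cusp groups and the $\lambda_k$ lie in lattices. It is \emph{reduced} if it has no subword $e\lambda\bar e$ or $\bar ehe$ whose middle letter lies in the edge group. For $h\in P_i$, $\lambda\in L_i$ and $e$ of type $a$, define
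\[\rho(h)=h~,\qquad\rho(\lambda)=Y_i(\lambda)~,\qquad\rho(e)=\rho(\bar e)^{-1}=r_aA_eY_e(g_a)^{-1}~,\]
and extend multiplicatively. Since $\rho(e\,g_aug_a^{-1}\,\bar e)=j_a(u)$ for $u\in\Delta$, this defines a representation $\rho:\Gamma\to\SL(d,\Cb)$.

By Lemma~\ref{lem: bruhat}, a subword $e\lambda\bar e'$ of a reduced path satisfies
\[\rho(e\lambda\bar e')\in r_aj_a(N)\,\Wc\,j_{a'}(N)r_{a'}^{-1}~,\]
where $a,a'$ are the types of $e,e'$. We fix one such factorization for each subword. By Lemma~\ref{lem: far}, a nontrivial reduced path $\qb$ with $2k$ edges between cusp vertices then has
\begin{equation}\label{eq: normal}
\rho(\qb)=u_0w_1u_1\cdots w_ku_k~,\qquad w_p\in\Wc~,\quad u_p\text{ deep}~.
\end{equation}
If $\qb$ starts with $he$ and $e$ has type $a$, then $u_0\in hr_aj_a(N)$. The factors up to $w_p$ depend only on the part of $\qb$ up to its $2p$-th edge. By \eqref{eq: normal} we have $\rho(\qb)\Bc\subset\Ac$. As $\Ac$ and $\Bc$ are disjoint, $\rho$ is faithful, and we identify $\Gamma$ with its image.

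Let $\Ts$ be the Bass--Serre tree. Its vertices are represented by paths $\pb$ starting at $P_0$, and we write $\Gamma_\ts$ for the stabilizer of a vertex or edge $\ts$. We attach flags to the vertices and ends of $\Ts$, equivariantly.
\begin{itemize}
\item At a cusp vertex $\ys$ represented by $\pb$ we place the flag $F_\ys=\rho(\pb)F_*$.
\item A lattice vertex $\xs$ represented by $\pb$ has a sphere $\Lambda_\xs=\rho(\pb)\xi_e(\partial)$, where $e$ is any edge at the end of $\pb$. It contains $F_\ys$ for every neighbor $\ys$ of $\xs$. We place its remaining points at $\xs$.
\item At an end of $\Ts$ we place the limit of the flags $F_\ys$ along a ray to it. The limit exists because the $k$-th cusp vertex of a ray from the base vertex has its flag in $u_0w_1\cdots u_{k-1}w_k\Ac$. These compact sets are nested, and have diameter $O(2^{-k})$.
\end{itemize}
We call these vertices and ends the \emph{locations} of the flags. Let $\Lambda$ be the set of all these flags.

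\begin{lemma}\label{lem: branch}
Let $\ys$ be a cusp vertex represented by $\pb$, and let $F$ be a flag with a location other than $\ys$. Suppose that the geodesic from $\ys$ to this location starts with the edge $\pb he$, where $e$ has type $a$. Then $F\in\rho(\pb)\,hr_aj_a(N)\,\Bc$.
\end{lemma}

\begin{proof}
Follow the geodesic by a reduced path starting with $he$. If the location is a cusp vertex, then $F=\rho(\pb)u_0w_1\cdots w_kF_*\in\rho(\pb)u_0\Bc$ by \eqref{eq: normal}. The case of an end follows by taking a limit.

Suppose the location is a lattice vertex, reached by a last edge $e'$ of type $a'$. Since $\partial\setminus\{\infty\}=NJ\infty$, we have
\[\rho(e')\xi_{e'}(\partial)=\{F_*\}\cup r_{a'}j_{a'}(N)A_{e'}F_{e'}^-~.\]
Here $F_*$ corresponds to the flag of the preceding cusp vertex. So $F=\rho(\pb)u_0w_1\cdots w_ku_kA_{e'}F_{e'}^-$, with $u_0\in hr_aj_a(N)$ and all $u_p$ deep by Lemma~\ref{lem: far}. As $A_{e'}F_{e'}^-\in\Bc$, the claim follows.
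\end{proof}

\begin{lemma}\label{lem: pairs}
Each flag of $\Lambda$ has a unique location. There is a compact set of transverse pairs of flags whose $\Gamma$-translates contain all pairs of distinct points of $\Lambda$.
\end{lemma}

\begin{proof}
Let $F,F'$ have distinct locations. The geodesic between the locations contains a cusp vertex $\ys$, represented by some $\pb$. We may assume that $\ys$ is not the location of $F$. Then $F\in\rho(\pb)u\Bc$ with $u\in hr_aj_a(N)$, as in Lemma~\ref{lem: branch}.

If $\ys$ is the location of $F'$, then $F'=\rho(\pb)uF_*$. Otherwise $F'\in\rho(\pb)u'\Bc$, where $u'$ corresponds to a different edge at $\ys$. Then $u^{-1}u'$ is deep by Lemma~\ref{lem: far}. In both cases
\[(F,F')\in\rho(\pb)u\,(\Bc\times\Ac)~.\]
So $F$ and $F'$ are transverse, and in particular distinct. Since $\Delta$ is cocompact in $N$, the matrix $\rho(\pb)u$ lies in $\Gamma\Omega$ for a fixed compact set $\Omega\subset\SL(d,\Cb)$.

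Two distinct flags with the same location lie on a sphere $\Lambda_\xs$. For such pairs we use that $L$ acts cocompactly on the distinct pairs of $\partial$.
\end{proof}

\begin{lemma}\label{lem: contraction}
Every sequence $(\gamma_m)$ of distinct elements of $\Gamma$ has a subsequence that converges uniformly on $\Bc$ to a constant in $\Lambda$.
\end{lemma}

\begin{proof}
Consider the geodesics from the base vertex of $\Ts$ to its images under $\gamma_m$. We pass to subsequences freely. If these geodesics converge to a ray, then for each $k$ the set $\gamma_m\Bc$ eventually lies in the set $u_0w_1\cdots w_k\Ac$ of that ray. So $\gamma_m\Bc$ converges to the flag of its end.

Otherwise they share an initial segment, ending at a vertex represented by some $\pb$. They either all stop at this vertex, or leave it by pairwise distinct edges.

Suppose it is a cusp vertex $\ys$. Then $\gamma_m=\pb\qb_m$ with $\qb_m$ reduced. Either $\qb_m=h_m$ with the $h_m$ distinct, or $\qb_m$ starts with $h_me$, for a fixed $e$ of type $a$, and the cosets $h_mj_a(\Delta)$ are distinct. Since $P_i$ is discrete and $N/\Delta$ is compact, the first factor $u_0$ of $\rho(\qb_m)$ tends to infinity. Hence $\gamma_m\Bc\subset\rho(\pb)u_0\Bc$ converges to $F_\ys$.

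Suppose it is a lattice vertex $\xs$. Then $\gamma_m=\pb\lambda_m\bar e\qb_m$, where $e$ is a fixed edge of type $a$, the path $\bar e\qb_m$ is reduced, and the points $\lambda_mg_a\infty$ are distinct. Write $\lambda_mg_a=k_m\as_{t_m}\nu_m$ with $k_m\in K$ and $\nu_m\in N$, and assume $k_m\to k$. The first columns of these matrices are distinct vectors of $\Hb_\Zb^3$ of length $e^{t_m}$, so $t_m\to+\infty$. We have
\[\gamma_m=\rho(\pb)Y_e(k_m\as_{t_m})A_e^{-1}\cdot\bigl(r_a^{-1}j_a(\nu_m)\rho(\qb_m)\bigr)~.\]
By Lemma~\ref{lem: far}, the last bracket has the form \eqref{eq: normal}, so it maps $\Bc$ into $\Ac$. The compact set $A_e^{-1}\Ac$ consists of flags transverse to $F_e^-$. Hence $\gamma_m\Bc$ converges to $\rho(\pb)\xi_e(k\infty)\in\Lambda_\xs$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: combination}]
Suppose $\gamma_m$ converges to a constant $F$ on an open subset of $\Fc$. Then every limit of $\gamma_m/\norm{\gamma_m}$ has rank one, with image the line of $F$. The same holds in the dual space. So Lemma~\ref{lem: contraction} shows that $\Gamma$ is $\mathsf P_1$-divergent, hence discrete, and that $\Lambda(\Gamma)\subset\Lambda$. Since $\Lambda_\xs$ is the limit set of $\Gamma_\xs$ and $\Lambda(\Gamma)$ is closed, we have $\Lambda(\Gamma)=\Lambda$.

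By Lemma~\ref{lem: pairs}, $\Lambda$ is transverse, so $\Gamma$ acts on it as a convergence group \cite{KLP}. By the same lemma the action is cocompact on distinct pairs. Gerasimov \cite{Ger} proved that an action on a compactum that is properly discontinuous on distinct triples and cocompact on distinct pairs is geometrically finite. This completes the proof.
\end{proof}

We also record the peripheral subgroups. By uniqueness of locations, the stabilizer of $F_\ys$ is the parabolic group $\Gamma_\ys$. A parabolic point located at a lattice vertex $\xs$ has as stabilizer a cusp subgroup of $\Gamma_\xs$. An element that fixes an end of $\Ts$ also fixes a cusp vertex or a second end, so flags located at ends are not parabolic. Thus the peripheral subgroups are virtually nilpotent and not virtually cyclic, and they include the groups $\Gamma_\ys$.

\section{Quasi-isometries preserve the splitting}\label{sec: QI}

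Fix a word metric on $\Gamma$, and representatives $\ts$ of the $\Gamma$-orbits of vertices and edges of $\Ts$. We choose them so that the groups $P_i$ and $j_a(\Delta)<P_i$ are identified with the stabilizers of representatives. Put $Z_{\gamma\ts}=\gamma\Gamma_\ts$. We call two sets \emph{$C$-close} if their Hausdorff distance is at most $C$.

A path in the Cayley graph between the cosets of two vertices passes uniformly near $Z_\es$, for every edge $\es$ between these vertices. So for all large $R$ there is $C(R)$ such that:
\begin{enumerate}
\item[(a)] for a lattice vertex $\xs$, the coset $Z_\xs$ is $C(R)$-close to the set of points within distance $R$ of $Z_\ys$ for two distinct neighbors $\ys$ of $\xs$;
\item[(b)] for an edge $\es=[\xs,\ys]$, the coset $Z_\es$ is $C(R)$-close to the set of points within distance $R$ of both $Z_\xs$ and $Z_\ys$.
\end{enumerate}
Edge groups have infinite index in vertex groups, so the cosets of distinct vertices are at infinite Hausdorff distance.

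\begin{lemma}\label{lem: tree}
For every quasi-isometry $\psi$ of $\Gamma$ there is a unique automorphism $\psi_*$ of $\Ts$ such that $\psi(Z_\ts)$ is $C$-close to $Z_{\psi_*\ts}$ for all vertices and edges $\ts$. It preserves the set of lattice vertices, and $C$ depends only on the quasi-isometry constants.
\end{lemma}

\begin{proof}
A quasi-isometric embedding of a group that is not relatively hyperbolic into $\Gamma$ has image in a neighborhood of a peripheral coset, of radius depending only on the constants \cite[Theorem~4.1]{BDM}. This applies to the peripheral subgroups of $\Gamma$. Using it for $\psi$ and a quasi-inverse, we see that $\psi$ permutes the peripheral cosets up to uniformly bounded Hausdorff distance. Such a quasi-isometry extends to a quasi-isometry of the cusped space \cite[Theorem~1.2]{HH}. So the induced permutation of the parabolic points extends to a homeomorphism $\partial\psi$ of the Bowditch boundary $\Lambda$.

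Fix a cusp vertex $\ys$. The sets $\rho(\pb)hr_aj_a(N)\Bc$ of Lemma~\ref{lem: branch}, one for each edge at $\ys$, are pairwise disjoint by Lemma~\ref{lem: far}. They form a locally finite family of closed subsets of $\Fc\setminus\{F_\ys\}$, because $u\Bc\to F_*$ as $u\to\infty$. Hence $F_\ys$ separates, in $\Lambda$, any two flags whose locations are separated by $\ys$.

Let $\Sigma\subset\Lambda$ be homeomorphic to $S^7$. It has no cut point, so all its points other than the countably many flags $F_\ys$ have the same location. This location must be a lattice vertex $\xs$. Then $\Sigma\subset\Lambda_\xs$ by density, and $\Sigma=\Lambda_\xs$ by invariance of domain.

Therefore $\partial\psi$ permutes the spheres $\Lambda_\xs$. It also permutes the flags $F_\ys$, which are the points lying on more than one sphere. As $F_\ys\in\Lambda_\xs$ exactly when $\xs$ and $\ys$ are adjacent, we obtain an automorphism $\psi_*$ of $\Ts$. The estimate holds for cusp vertices by construction. It follows for lattice vertices by (a), and then for edges by (b). Uniqueness holds because distinct vertex cosets are at infinite Hausdorff distance.
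\end{proof}

The next lemma is the usual passage from quasi-actions to subgroups; compare \cite{Sch,DS}.

\begin{lemma}\label{lem: action}
Let $\phi:\Gamma\to H$ be a quasi-isometry to a finitely generated group. Then $H$ acts on $\Ts$, preserving the set of lattice vertices, with finitely many orbits of vertices and edges. For some $C$, the set $h\phi(Z_\ts)$ is $C$-close to $\phi(Z_{h\ts})$ for all $h$ and $\ts$. Each $\phi(Z_\ts)$ is at finite Hausdorff distance from the stabilizer $H_\ts$.
\end{lemma}

\begin{proof}
Conjugating left translations by $\phi$ gives quasi-isometries of $\Gamma$ with uniform constants. Lemma~\ref{lem: tree} yields the action and the constant $C$.

If $h\in\phi(Z_\ts)$, then $\phi(Z_{h^{-1}\ts})$ meets the ball of radius $C$ about the identity. Only finitely many of the sets $\phi(Z_{\ts'})$ meet this ball. So there are finitely many orbits, and $\phi(Z_\ts)$ lies in finitely many right cosets of $H_\ts$. Conversely, $H_\ts h$ lies in the $C$-neighborhood of $\phi(Z_\ts)$.
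\end{proof}

It follows that $H_\ts$ is coarsely equivalent to $\Gamma_\ts$. Hence it is finitely generated and quasi-isometric to $\Gamma_\ts$.

\section{Cartan metrics are not hyperbolic}\label{sec: obstruction}

A pseudo-metric $d$ is \emph{almost ultrametric} if there is $C$ with
\[d(g,g'')\leqslant\max\{d(g,g'),d(g',g'')\}+C\]
for all $g,g',g''$. The following variant of \cite[Lemma~1.2]{Wan} needs no Gromov model.

\begin{lemma}\label{lem: ultrametric}
Let $Q$ be a finitely generated virtually nilpotent group that is not virtually abelian. Every proper, hyperbolic, left-invariant pseudo-metric $d$ on $Q$ is almost ultrametric.
\end{lemma}

\begin{proof}
We may pass to a subgroup of finite index, and so assume that $Q$ is torsion-free and nilpotent. Write $\abs g=d(1,g)$. Let $c\neq1$ lie in the last nontrivial term of the lower central series. It is central and distorted, so $\abs{c^m}$ is unbounded and $o(m)$. An inequality $\abs{c^{2m}}\geqslant2\abs{c^m}-C$ for all $m$ would force linear growth along a sequence of the form $2^km$. So there is a sequence of central elements $z$ along which $2\abs z-\abs{z^2}\to\infty$.

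Choose $\delta$ such that, for any four points, the two largest of the three sums in the four point condition differ by at most $\delta$. Fix $g$ and take $z$ far along the sequence. For the points $1,g,z,z^{-1}$ the sum $\abs g+\abs{z^2}$ is the smallest. For the points $1,g,z,gz$ the sum $2\abs g$ is the smallest. Hence
\[\bigl|\abs{gz}-\abs{g^{-1}z}\bigr|\leqslant\delta\quad\text{and}\quad\bigl|\abs{gz}+\abs{g^{-1}z}-2\abs z\bigr|\leqslant\delta~.\]
So $d(g,z)=\abs{g^{-1}z}$ is within $\delta$ of $\abs z$. The four point condition for $g,g',g'',z$ now gives the claim with $C=3\delta$.
\end{proof}

We use two rigidity theorems.
\begin{itemize}
\item A finitely generated group quasi-isometric to a non-uniform lattice of $G$ is, modulo a finite normal subgroup, isomorphic to a non-uniform lattice of $G/\{\pm1\}$ \cite{Sch}.
\item Every finite-dimensional real representation of a lattice of $G$ is the product of the restriction of a continuous representation of $G$ and a representation with bounded image, and the two images commute \cite{Cor,GS}. See \cite[Theorem~3.7]{FH} for this formulation.
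\end{itemize}

Suppose now that Theorem~\ref{thm: obstruction} fails. Then there are a quasi-isometry $\phi:\Gamma\to H$ and a representation $\pi$ of $H$ with $d_\pi$ proper and hyperbolic. The kernel of $\pi$ is finite. Replacing $H$ by a subgroup of finite index in $\pi(H)$, we may assume that $H$ is torsion-free. Define
\[d(\gamma,\gamma')=d_\pi(\phi(\gamma),\phi(\gamma'))\qquad(\gamma,\gamma'\in\Gamma)~.\]
A bounded change of $\phi$ in the word metric changes $d$ by a bounded amount.

For a cusp vertex $\ys$, the group $H_\ys$ is quasi-isometric to some $P_i$. So it is virtually nilpotent by Gromov's theorem, and it is not virtually abelian. By Lemmas~\ref{lem: action} and~\ref{lem: ultrametric}, the restriction of $d$ to each coset $\gamma P_i$ is almost ultrametric.

\begin{lemma}\label{lem: exponent}
There are numbers $k_\xs>0$, indexed by the lattice vertices and taking finitely many values, and a constant $C$, with the following property. If $\gamma j_a(\Delta)$ is the coset of an edge at $\xs$, then
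\[\bigl|d(\gamma,\gamma j_a(u))-k_\xs\log\br u\bigr|\leqslant C\qquad\text{for all }u\in\Delta~.\]
\end{lemma}

\begin{proof}
The group $H_\xs$ is torsion-free and quasi-isometric to $L$. So it is a non-uniform lattice of $G/\{\pm1\}$. Apply superrigidity to its preimage in $G$. By \eqref{eq: growth} there is $k_\xs\geqslant0$ with
\[d_\pi(1,h)=k_\xs\log\norm h+O(1)\qquad(h\in H_\xs)~.\]
Properness gives $k_\xs>0$. We can choose the identifications with lattices so that $k_\xs$ is constant on $H$-orbits, and then it takes finitely many values.

Let $\es$ be an edge at $\xs$. The subgroup $H_\es<H_\xs$ is quasi-isometric to $\Delta$. It is therefore virtually nilpotent and not virtually cyclic, so it lies in a maximal parabolic subgroup of $H_\xs$. The two groups have the same degree of growth, so the index is finite.

Hence $H_\es$ acts properly and cocompactly on $N$ with its Carnot--Carath\'eodory metric, as does $\Delta$. In terms of word lengths in these two groups, this gives $\norm h\asymp(1+\abs h_{H_\es})^2$ and $\br u\asymp(1+\abs u_\Delta)^2$. Thus
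\begin{equation}\label{eq: cusp}
d_\pi(1,h)=2k_\xs\log(1+\abs h_{H_\es})+O(1)\qquad(h\in H_\es)~.
\end{equation}

Fix representatives of the finitely many $H$-orbits of edges. Given the coset $\gamma j_a(\Delta)$ of any edge, choose $h\in H$ that moves this edge to a representative $\es$. By Lemma~\ref{lem: action}, the map $u\mapsto h\phi(\gamma j_a(u))$ is at uniformly bounded distance from a map $\Delta\to H_\es$. The latter is a coarse equivalence with control functions independent of $\gamma$. So it is a quasi-isometry of word metrics with uniform constants. Such a map changes $\log(1+\text{distance})$ by a uniformly bounded amount. The claim now follows from \eqref{eq: cusp} and the left invariance of $d_\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: obstruction}]
Let $k_i$ be the maximum of $k_\xs$ over the vertices $\xs$ above $L_i$.

Let $1\leqslant i\leqslant n$. Choose a vertex above $L_{i-1}$ that realizes $k_{i-1}$, and an edge at it above $(i,0)$, with coset $\gamma j_0(\Delta)\subset\gamma P_i$. For $u\in\Delta$ we have $j_0(u)=j_1(u)j_2(u)$. So $\gamma$ is joined to $\gamma j_0(u)$ by two steps inside $\gamma P_i$, each within the coset of an edge at a vertex above $L_i$. Lemma~\ref{lem: exponent} and the almost ultrametric inequality give
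\[k_{i-1}\log\br u\leqslant k_i\log\br u+O(1)~.\]
Hence $k_{i-1}\leqslant k_i$, and so $k_0\leqslant k_n$.

Now choose a vertex above $L_n$ that realizes $k_n$, and an edge at it above $(0,0)$, with coset $\gamma j_0(\Delta)\subset\gamma P_0$. Let $u\in\Delta$ have $x=2\ell$ and $q=2\ell^2$. Put $b=b_\ell$ and $c=c_{8\ell^3}$. By \eqref{eq: commutator},
\[j_0\bigl(c^{p^2m}\bigr)=[j_1(u^p),[j_1(u^p),b^m]]\qquad(p,m\geqslant1)~.\]
The right side is a product of ten letters $j_1(u^{\pm p})$ and $b^{\pm m}$. It joins $\gamma$ to $\gamma j_0(c^{p^2m})$ by ten steps inside $\gamma P_0$.

We have $\br{u^{\pm p}}\asymp p^2$ and $\br{c^{p^2m}}\asymp p^2m$. By Lemma~\ref{lem: exponent}, a step of the first kind has $d$-length at most $k_0\log p^2+O(1)$. A step of the second kind has $d$-length at most some $C_m$ independent of $p$. Hence there is a constant $C$, independent of $p$ and $m$, with
\[k_n\log(p^2m)\leqslant\max\{k_0\log p^2,\ C_m\}+C~.\]
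Fix $m$ and take $p$ large. Since $0<k_0\leqslant k_n$, we get $k_n\log m\leqslant C$. This fails for large $m$, which is the desired contradiction.
\end{proof}

\begin{remark}
We have made no attempt to keep $d$ small. The argument uses non-abelian cusps in an essential way, and we do not know whether Theorem~\ref{thm: main} holds for a group with abelian peripheral subgroups.
\end{remark}

\end{document}
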